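# A short proof of the Branch Theorem for quadratic kneading sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaffl's Branch Theorem says that the space of abstract quadratic kneading sequences, ordered by means of Hubbard trees, branches only at ⋆-periodic or preperiodic sequences. We give a short, elementary proof. The order turns out to be the ancestor relation in a sequence of explicit finite trees, so branch points exist automatically. A pigeonhole argument shows that they are eventually periodic. The proof also covers incomparable kneading sequences that are not eventually periodic.

## 1. Introduction

### 1.1. Definitions

We use the definitions of [BS02, Ka07].

**Sequences.** Sequences are indexed by $\mathbb N=\{1,2,\dots\}$. We write $\sigma$ for the shift, $x|_n=x_1\dots x_n$, and $\overline w=www\dots$. *Preperiodic* means eventually periodic but not periodic. Let $d(x,y)\in\mathbb N\cup\{\infty\}$ be the first position at which $x$ and $y$ differ. The symbol $\star$ counts as different from both $0$ and $1$.

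For a binary sequence $x$ put
$$\rho_x(k)=k+d(\sigma^kx,x)=d\big(x,\overline{x|_k}\big),\qquad O_x(k)=\{k,\rho_x(k),\rho_x^2(k),\dots\}\setminus\{\infty\},$$
and $O_x(\infty)=\emptyset$. We call $O_x(k)$ an *orbit*. The orbit $O_x(1)$ is the *internal address* of $x$. If $k$ is the largest element below $t$ of an orbit $O$, then
$$t\in O\iff x_t\ne x_{t-k}.\tag{1}$$
In particular, $O_x(k)\cap[1,n]$ depends only on $k$ and $x|_n$.

**Kneading sequences.** Let $\Sigma$ be the set of binary sequences starting with $1$. A sequence is *⋆-periodic of period $m$* if it has the form $\mu=\overline{\mu_1\dots\mu_{m-1}\star}$, where the $\mu_i$ are binary and $\mu_1=1$ if $m>1$.

For $m>1$, replace every $\star$ by $0$, or every $\star$ by $1$. By (1), exactly one of the two results has $m$ in its internal address, necessarily as the last entry. This one is the *upper sequence* $\mu^+$, and the other is the *lower sequence* $\mu^-$. We call $\mu$ *primitive* if $\mu^-$ has exact period $m$. We also put $\overline\star^{\,+}=\overline1$, and $\mu^+=\mu$ for non-periodic $\mu\in\Sigma$.

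Let $K$ consist of the ⋆-periodic sequences and the non-periodic elements of $\Sigma$. Let $K_0\subset K$ consist of the ⋆-periodic and the preperiodic ones. The map $\mu\mapsto\mu^+$ is injective on $K$, since the internal address of $\mu^+$ determines the positions of the stars.

The *truncations* of $x\in\Sigma$ are the sequences $x^{(k)}=\overline{x_1\dots x_{k-1}\star}$ with $k\in O_x(1)$. The upper sequence of $x^{(k)}$ is $\overline{x|_k}$.

**Hubbard trees.** A *Hubbard tree* is a finite tree $T$ with a continuous, surjective, at most two-to-one map $f:T\to T$ and a point $c_0$ with finite orbit $c_n=f^n(c_0)$, such that:

- $f$ is locally injective away from $c_0$;
- every endpoint of $T$ is one of the $c_n$;
- every arc joining two distinct marked points (branch points or points $c_n$) has an iterate containing $c_0$.

If $T$ is not a point, then $T\setminus\{c_0\}$ has at most two components, $T_1\ni c_1$ and $T_0$ (possibly empty), and $f$ is injective on each $H_e=T_e\cup\{c_0\}$ [BS08, Lemma 2.3]. The *itinerary* of $u\in T$ has $n$-th symbol $0$, $1$ or $\star$ according as $f^{n-1}(u)$ lies in $T_0$, $T_1$ or $\{c_0\}$. Every ⋆-periodic $\nu$ is the itinerary of $c_1$ in some Hubbard tree, called the Hubbard tree of $\nu$ [BKS09]. For $\nu=\overline\star$ this tree is a point.

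A periodic point $z$ off the orbit of $c_0$ is *characteristic* if one component of $T\setminus\{z\}$ contains $c_1$, and another contains $c_0$ and the rest of the orbit of $z$.

**The order.** The relation $<$ on $K$ is the transitive hull of the following relations.

- **(O1)** $\mu<\nu$ if both are ⋆-periodic and the Hubbard tree of $\nu$ has a characteristic point with itinerary $\mu^+$.
- **(O2)** $\mu<\nu$ if $\nu$ is non-periodic and $\mu$ is a truncation of $\nu$.
- **(O3)** $\mu<\nu$ if $\mu$ is non-periodic, $\nu$ is ⋆-periodic, and every truncation of $\mu$ is $<\nu$ by (O1).

Put $[\overline\star,\nu]=\{\lambda\in K_0:\overline\star\le\lambda\le\nu\}$.

### 1.2. Results

**Theorem A (Branch Theorem).** *Let $\nu,\tilde\nu\in K_0$, or let $\nu,\tilde\nu$ be any two incomparable elements of $K$. Then exactly one of the following cases holds, and it holds for exactly one $\mu$:*

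*(i) $[\overline\star,\nu]\cap[\overline\star,\tilde\nu]=[\overline\star,\mu]$, where $\mu$ is ⋆-periodic or preperiodic;*

*(ii) $[\overline\star,\nu]\cap[\overline\star,\tilde\nu]=[\overline\star,\mu]\setminus\{\mu\}$, where $\mu$ is ⋆-periodic and primitive.*

The proof uses a symbolic description of the order. For $x,y\in\Sigma$ define
$$x\preceq y\iff O_x(1)\cap O_x(d(x,y))=\emptyset,$$
and write $x\prec y$ if moreover $x\ne y$.

**Theorem B.** *For $\mu,\nu\in K$ we have $\mu<\nu$ if and only if $\mu^+\prec\nu^+$.*

### 1.3. Previous work, and what is new

The Branch Theorem for the Mandelbrot set is due to Douady and Hubbard [DH, Proposition XXII.3]. Bruin and Schleicher [BS02] introduced the order above and asked where it can branch; see also [BKS11]. Kaffl answered this by proving Theorem A for $\nu,\tilde\nu\in K_0$ [Ka07, Theorem 1.1], and extended it to higher degrees in [Ka06].

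Her proof constructs minimal Hubbard trees and finds dynamical bifurcation points in them. It then enlarges the tree of $\nu$ to contain a point representing $\tilde\nu$, transfers characteristic points between two trees by forcing lemmas, and ends with a case analysis. It relies on orbit forcing and on the classification of periodic branch points from [BS02].

More recently, Haßler and Schleicher [HS, Theorem 3.12] proved a Weak Branch Theorem for arbitrary kneading sequences, using possibly infinite Hubbard trees. The sequence they find need not be maximal. They remark without proof that a maximal ⋆-periodic or preperiodic one exists for every incomparable pair.

**The contribution of this paper is a new and much shorter proof of Kaffl's theorem.** It never modifies a Hubbard tree or compares two of them, and it uses neither orbit forcing nor the classification of branch points. Its only outside inputs are the facts quoted in §1.1, which set up the definition of the order, and the fixed point property of trees. We do not even assume that $<$ is a partial order. The extension to incomparable pairs outside $K_0$ needs no additional argument.

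Several ingredients have precedents.

- The function $\rho$ and the construction of tree-like spaces by gluing sequences go back to Penrose [Pe]. Section 2 is a finite version of this idea, and I claim no novelty for it.
- Disjoint $\rho$-orbits are used to study biaccessibility in [BS17].
- The first assertions of Lemmas 3 and 5 are known; see [Pe], [Ka06] and [BS08, Lemma 2.5]. We prove them here in a few lines.
- Lemma 4 is a symbolic analogue, for the critical value, of Thurston's theorem that there are no wandering triangles [Th]. Its last step uses the majority vote of the triod algorithm [BKS09].
- Following local arms by means of $\rho$, as in Section 4, is in the spirit of [BS08].

## 2. Greatest lower bounds

Define a graph $P_n$ with vertex set $\{0,1\}^n$. For each $1\le k\le n$ and each word $w$ of length $k-1$, join $\overline{w0}|_n$ to $\overline{w1}|_n$ by an edge with *label* $k$.

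This is the only edge between the words with prefix $w0$ and the words with prefix $w1$. By downward induction on the length of $w$, the words with prefix $w$ therefore span a tree. In particular, $P_n$ is a tree. The edges at any one vertex have distinct labels.

**Lemma 1.** *Let $x,y,z$ be binary sequences.*

*(a) If $x|_n\neq y|_n$, the label of the first edge on the path from $x|_n$ to $y|_n$ is the largest element of $O_x(d(x,y))\cap[1,n]$.*

*(b) The vertex $x|_n$ lies on the path from $y|_n$ to $z|_n$ if and only if $O_x(d(x,y))$ and $O_x(d(x,z))$ have no common element $\le n$.*

*Proof.* (a) Let $k=d(x,y)$ and $x'=\overline{x|_k}$. The path runs from $x|_n$ to $x'|_n$ and then crosses an edge labelled $k$. Recall that $d(x,x')=\rho_x(k)$. If $\rho_x(k)>n$, this edge is the first one. Otherwise repeat the argument with $x'$ in place of $y$.

(b) If $x|_n$ equals $y|_n$ or $z|_n$, both conditions hold. Otherwise $x|_n$ lies on the path exactly when the paths from $x|_n$ to $y|_n$ and to $z|_n$ start with different edges. Now apply (a): the two orbits meet in $[1,n]$ exactly when their largest elements in $[1,n]$ agree. ∎

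Root $P_n$ at $0^n$, and count each vertex as its own ancestor. Taking $z=\overline0$ in Lemma 1(b), we get for $x,y\in\Sigma$:
$$x\preceq y\iff x|_n\text{ is an ancestor of }y|_n\text{ for all }n\text{ (equivalently, for all large }n).\tag{2}$$
Thus $\preceq$ is a partial order on $\Sigma$. Its least element is $\overline1$, because $O_{\overline1}(1)=\{1\}$.

**Proposition 2.**

*(a) Any $y,z\in\Sigma$ have a greatest lower bound. It is the unique $x\in\Sigma$ for which $O_x(1)$, $O_x(d(x,y))$ and $O_x(d(x,z))$ are pairwise disjoint.*

*(b) Each $x\in\Sigma$ is the least upper bound of the sequences $\overline{x|_k}$ with $k\in O_x(1)$.*

*(c) If $\mu\ne\overline\star$ is ⋆-periodic and $x\in\Sigma$, then $x\prec\mu^+$ if and only if $x\preceq\mu^-$.*

*Proof.* (a) Let $v_n$ be the last common ancestor of $y|_n$ and $z|_n$. It is the unique vertex lying on all three paths between $0^n$, $y|_n$ and $z|_n$. By Lemma 1(b), a binary sequence $x$ begins with $v_n$ if and only if the $\rho_x$-orbits of $d(x,\overline0)$, $d(x,y)$ and $d(x,z)$ are pairwise disjoint within $[1,n]$.

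This condition for $n+1$ implies the condition for $n$, so $v_n$ is a prefix of $v_{n+1}$. Since $v_1=1$, the $v_n$ are the prefixes of a single $x\in\Sigma$. By (2), it is the greatest lower bound.

(b) The internal address of $\overline{x|_k}$ ends at $k$, and $d(\overline{x|_k},x)>k$. Hence $\overline{x|_k}\preceq x$. Each $x|_n$ is a prefix of some $\overline{x|_k}$: take the largest $k\le n$ in $O_x(1)$. So by (2), every upper bound of these sequences is $\succeq x$.

(c) Let $m$ be the period of $\mu$ and let $n\ge m$. By Lemma 1(a), the first edge from $\mu^+|_n$ towards the root has label $m$. So the parent of $\mu^+|_n$ is $\mu^-|_n$. Now use (2). ∎

## 3. Three lemmas on orbits

Fix $x\in\Sigma$ and drop it from the notation. Put
$$\ell(n)=\rho(n)-n=d(\sigma^nx,x).$$
Write $a\sim b$ if $O(a)$ and $O(b)$ meet. Orbits that meet coincide from then on, so $\sim$ is an equivalence relation on $\mathbb N$.

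Suppose $b<L=\ell(n)<\infty$. The word $x_{n+1}\dots x_{n+L}$ is $x_1\dots x_L$ with its last letter changed. Hence $\rho(n+b)=n+\rho(b)$ if $\rho(b)<L$, and $\rho(n+b)=n+L=\rho(n)$ if $\rho(b)>L$. Following the orbit of $b$ gives two rules, valid whenever $b<\ell(n)<\infty$:

- **(S1)** If $j\in O(b)$ and $j<\ell(n)$, then $n+b\sim n+j$.
- **(S2)** If $\ell(n)\notin O(b)$, then $n+b\sim n$.

**Lemma 3.** *If $\ell(n)<\infty$, then $\ell(n)\sim1$. Moreover, $n\sim n+\min(a,\ell(n))$ for every $a\not\sim1$.*

*Proof.* For each fixed $n$, the first assertion implies the second. This is trivial if $\ell(n)\le a$, and it follows from (S2) if $a<\ell(n)$.

Suppose $n$ is the least counterexample to the first assertion. Let $a$ be the least element of the class of $\ell(n)$, so that $a\not\sim1$. By (S2), the numbers $n,n+1,\dots,n+a-1$ are all equivalent.

Let $j<n$. Then $\ell(j)$ is finite, since otherwise $\sigma^jx=x$ and $n-j$ would be a smaller counterexample. So both assertions hold for $j$, and $j$ is equivalent to one of $j+1,\dots,j+a$. By downward induction on $j$, all of $1,\dots,n+a-1$ are equivalent. In particular $1\sim a$, a contradiction. ∎

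**Lemma 4.** *If $\sim$ has at least three classes, then $x$ is periodic or preperiodic.*

*Proof.* Assume that $x$ is not periodic, so that every $\ell(n)$ is finite. We first show that $\ell$ is bounded.

Fix $a\not\sim1$. By Lemma 3, every class is infinite and its consecutive elements differ by at most $a$. So for every large $n$ there are $b,c\in\{1,\dots,a\}$ such that $n$, $n+b$ and $n+c$ are pairwise inequivalent. Suppose $\ell(n)>a$. By (S2), both $O(b)$ and $O(c)$ contain $\ell(n)$. By (S1), they have no smaller common element. Thus
$$\ell(n)=\min\big(O(b)\cap O(c)\big).$$
There are only finitely many pairs $(b,c)$, so $\ell$ is bounded.

Now take pairwise disjoint nonempty orbits $O_1,O_2,O_3$. For large $t$ put
$$s_i(t)=t-\max\{k\in O_i:k<t\}\in\{1,\dots,\max\ell\}.$$
By (1), $t\in O_i$ if and only if $x_t\ne x_{s_i(t)}$. This happens for at most one $i$, so $x_t$ is the majority letter among the three $x_{s_i(t)}$. Moreover, $s_i(t+1)$ equals $1$ if $t\in O_i$, and $s_i(t)+1$ otherwise.

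So the triple $(s_1(t),s_2(t),s_3(t))$ determines both $x_t$ and the next triple, by a rule independent of $t$. There are finitely many triples, so $x$ is eventually periodic. ∎

**Lemma 5.** *Let $x=\mu^+$, where $\mu$ is ⋆-periodic of period $m$. Then $x$ has exact period $m$. Every class of $\sim$ contains exactly one multiple of $m$, which is its largest element.*

*Proof.* Let $p$ be the exact period, a divisor of $m$. Then $\rho(n+p)=\rho(n)+p$, and $\rho(n)=\infty$ exactly when $p\mid n$.

Suppose an orbit jumps over a multiple $s$ of $p$, that is, it contains some $k$ with $k<s<\rho(k)<\infty$. Since $\sigma^sx=x$,
$$\rho(k)-s=d(\sigma^sx,\sigma^{s-k}x)=\ell(s-k).$$
By Lemma 3, the orbit of $\rho(k)-s$ meets $O(1)$, so it ends at $m$. Hence the orbit of $k$ ends at $s+m$.

It follows that every orbit is finite. It also follows that $O(1)$, which ends at $m$, does not jump over $p$. So $O(1)$ contains $p$ and ends there, giving $p=m$. Finally, all orbits in one class end at the same multiple of $m$, and each multiple of $m$ is the end of its own orbit. ∎

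## 4. Proof of Theorem B

**Proposition 6.** *Let $\mu,\nu$ be ⋆-periodic, and let $T$ be any Hubbard tree of $\nu$. Then $T$ has a characteristic point with itinerary $\mu^+$ if and only if $\mu^+\prec\nu^+$.*

*Proof.* Let $m$ and $N$ be the periods of $\mu$ and $\nu$. Put $x=\mu^+$, and use the notation of Section 3. Define
$$a=d(x,\nu)\le N,\qquad r(n)=n+d(\sigma^nx,\nu)\quad(n\ge0).$$
Then $r$ is finite, $r(0)=a$, and $r(n+m)=r(n)+m$.

The condition $x\prec\nu^+$ is equivalent to $a\not\sim1$. This is the definition if $d(x,\nu^+)=a$. Otherwise $a=N$ and $x|_N=\nu^+|_N$. In that case $N\in O(1)$ and $d(x,\nu^+)=\rho(N)$, so both conditions fail.

If $N=1$, then $a=1$ and $T$ has no characteristic point. So assume $N>1$.

**Step 1: Arms at a periodic point.** An *arm* at a point $z$ is a germ of an arc $[z,u]$ with $u\ne z$; we say that it *points to* $u$. Arms correspond to the components of $T\setminus\{z\}$.

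Let $z$ be any periodic point with itinerary $x$. Its orbit avoids the orbit of $c_0$. So $f$ maps arms injectively along this cycle, and hence bijectively. For $n\ge0$, let $A_n$ be the unique arm at $z$ such that $f^n(A_n)$ points to $c_1$. For any arm $A$ at $z$ we claim:
$$\text{if }f^n(A)\text{ points to a point }u\text{ with itinerary }y\ne\sigma^nx,\text{ then }A=A_{n+d(\sigma^nx,\,y)}.\tag{3}$$
Indeed, let $j=d(\sigma^nx,y)$. Then $f^{j-1}$ maps $[f^n(z),u]$ homeomorphically onto an arc containing $c_0$. So $f^{n+j-1}(A)$ points to $c_0$, and $f^{n+j}(A)$ points to $c_1$.

We record three consequences.

- **(A1)** $A_0$ points to $c_1$, $A_1$ points to $c_0$, and $A_{\ell(k)}$ points to $f^k(z)$ if $m\nmid k$. The last two statements are (3) with $n=0$.
- **(A2)** $A_n=A_{r(n)}$ for all $n\ge0$. This is (3) with $u=c_1$.
- **(A3)** Every arm at $z$ is some $A_n$. Indeed, it points to an endpoint of $T$, whose itinerary contains a $\star$.

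**Step 2: Necessity.** Suppose $z$ is a characteristic point with itinerary $x$. If $m\nmid n$, then $z$ separates $f^n(z)$ from $c_1$, so $f^n(A_n)$ points to $z$. By (3), $A_n=A_{\rho(n)}$. Hence $A_n$ is constant on each class of $\sim$. By (A2) and (A1), $A_a=A_0\ne A_1$. Therefore $a\not\sim1$.

For the rest of the proof, assume conversely that $a\not\sim1$.

**Step 3: The orbits of $r$.** Let $m\nmid n$. By Lemma 3, $d(\sigma^nx,x)=\ell(n)$ differs from $d(x,\nu)=a$, and therefore
$$r(n)=n+\min(a,\ell(n))\sim n.$$
Together with Lemma 5, this shows:
$$\text{the first multiple of }m\text{ in the }r\text{-orbit of }n\ge1\text{ exists and is the one equivalent to }n.\tag{4}$$
For $n=1$ this multiple is $m$. For $n=a=r(0)$ it is $qm$ for some $q\ge2$.

Since $r$ commutes with translation by $m$, the multiples of $m$ in any $r$-orbit form an infinite arithmetic progression with difference $qm$. Such a progression is disjoint from its translate by $m$. Orbits that meet coincide from then on, so:
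$$\text{for every }n\ge0,\text{ the }r\text{-orbits of }n\text{ and }n+m\text{ are disjoint.}\tag{5}$$
In particular, the $r$-orbit $R_0$ of $0$ is disjoint from the $r$-orbit $R_1$ of $1$, because $m\in R_1$.

**Step 4: A periodic point with itinerary $x$.** For $t\ge1$ put
$$X_t=\{u\in T:f^{j-1}(u)\in H_{x_j}\text{ for }1\le j\le t\},\qquad Y_t=f^t(X_t).$$
Since $f$ is injective on the subtrees $H_0$ and $H_1$, the compact set $X_t$ contains the arc between any two of its points. So $Y_t$ is connected. Also $Y_t=f(Y_{t-1}\cap H_{x_t})$ for $t\ge2$.

We claim that, for $i=0,1$,
$$c_{t+1-k}\in Y_t,\quad\text{where }k\text{ is the largest element }\le t\text{ of }R_i.$$
For $t=1$ this says that $c_2,c_1\in f(H_1)$, which is true.

Assume the claim for $t-1$, and let $k_i$ be the largest element of $R_i$ below $t$. Then $c_{t-k_i}\in Y_{t-1}$, and
$$t\notin R_i\iff x_t=\nu_{t-k_i}\iff c_{t-k_i}\in T_{x_t}.$$
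If $t\notin R_i$, we get $c_{t+1-k_i}\in Y_t$, as required. If $t\in R_i$, then $t\notin R_{1-i}$. So the connected set $Y_{t-1}$ has points both inside and outside $T_{x_t}$, and thus contains $c_0$. Hence $c_1\in Y_t$, as required.

In particular, every $X_t$ is nonempty. So $X=\bigcap_tX_t$ is a nonempty compact subtree, possibly a point, with $f^m(X)\subset X$. It contains a fixed point $z$ of $f^m$.

Suppose that $f^n(z)=c_1$ for some $n$. Then $N\mid m$, and $\sigma^nx$ agrees with $\nu$ except at the stars. So the $r$-orbit of $n$ is $n,n+N,n+2N,\dots$. It contains $n+m$, contradicting (5). Thus the orbit of $z$ avoids the orbit of $c_0$, and $z$ has itinerary $x$.

**Step 5: The point $z$ is characteristic.** By (A2) and (4), $A_n$ is constant on each class of $\sim$. So by (A1) and Lemma 3, the arm $A_1$ points to $c_0$ and to all $f^k(z)$ with $0<k<m$.

It remains to show that $A_0\ne A_1$. Otherwise $A_0=A_1=A_m$, which means that $f^m$ fixes $A_0$. Then $A_{jm}=A_0$ for all $j$. Every class contains a multiple of $m$, so $A_n=A_0$ for all $n$. By (A3), $z$ is an endpoint of $T$. This is impossible, since $z$ is not on the orbit of $c_0$. ∎

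*Proof of Theorem B.* Relation (O1) implies $\mu^+\prec\nu^+$ by Proposition 6. So do (O2) and (O3), by Propositions 2(b) and 6; in these cases $\mu^+\neq\nu^+$ because exactly one of them is periodic. Since $\prec$ is transitive, $\mu<\nu$ implies $\mu^+\prec\nu^+$.

Conversely, suppose $\mu^+\prec\nu^+$. If $\nu$ is ⋆-periodic, the same two propositions give $\mu<\nu$ by (O1) or (O3).

If $\nu$ is non-periodic, its internal address is infinite, so it has an entry $k\ge d(\mu^+,\nu)$. Then $d(\mu^+,\overline{\nu|_k})=d(\mu^+,\nu)$, so $\mu^+\prec\overline{\nu|_k}$. The previous case and (O2) give $\mu<\nu^{(k)}<\nu$. ∎

## 5. Proof of the Branch Theorem

For $y\in\Sigma$ put $D(y)=\{\lambda\in K_0:\lambda^+\preceq y\}$. By Proposition 2(b), $y$ is the least upper bound of $\{\lambda^+:\lambda\in D(y)\}$, so $D(y)$ determines $y$. By Theorem B and Proposition 2(c),
$$[\overline\star,\mu]=D(\mu^+),\qquad[\overline\star,\mu]\setminus\{\mu\}=D(\mu^-).$$
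The first formula holds for all $\mu\in K$, and the second for ⋆-periodic $\mu\ne\overline\star$.

Let $x$ be the greatest lower bound of $\nu^+$ and $\tilde\nu^+$. Then
$$[\overline\star,\nu]\cap[\overline\star,\tilde\nu]=D(x).$$
So case (i) says that $x=\mu^+$ with $\mu\in K_0$, and case (ii) says that $x=\mu^-$ with $\mu$ primitive.

The sequence $x$ is periodic or preperiodic. Indeed, if $x$ equals $\nu^+$ or $\tilde\nu^+$, then $\nu$ and $\tilde\nu$ are comparable, so they lie in $K_0$ by hypothesis. Otherwise the three disjoint orbits in Proposition 2(a) are nonempty, and Lemma 4 applies.

If $x$ is preperiodic, then (i) holds with $\mu=x$, and there is no other possibility.

Suppose $x$ is periodic with exact period $p$. By Lemma 5 and the definition of primitivity, the only candidate in either case is $\mu=\overline{x_1\dots x_{p-1}\star}$. If $p\in O_x(1)$, then $x=\mu^+$ and only (i) holds. If $p\notin O_x(1)$, then $p>1$ and $x=\mu^-$, so $\mu$ is primitive and only (ii) holds. ∎

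**Examples.** Proposition 2(a) lets one check a branch point by hand.

1. Let $\nu=\overline{110\star}$ and $\tilde\nu=\overline{1101\star}$, with upper sequences $\overline{1100}$ and $\overline{11010}$. For $x=110\overline1$ the three orbits are $\{1,3,6,9,\dots\}$, $\{4,7,10,\dots\}$ and $\{5,8,11,\dots\}$. They are disjoint, so (i) holds with $\mu=110\overline1$.
2. Let $\nu=\overline{10\star}$ and $\tilde\nu=\overline{10110\star}$, with upper sequences $\overline{100}$ and $\overline{101100}$. For $x=\overline{101}$ the three orbits are $\{1,2,4,5,7,8,\dots\}$, $\{3\}$ and $\{6\}$. They are disjoint and $3\notin O_x(1)$, so (ii) holds with $\mu=\overline{10\star}$.
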